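\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}


\begin{document}

\title[Fourier-Bessel expansions without radial symmetry]
{Bochner-Riesz means for Fourier-Bessel expansions without radial symmetry:
almost everywhere convergence at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciaurri and Roncal found the exact range $p\ge p_0(\delta)$ in which the
Bochner-Riesz means of order $\delta$ of a radial Fourier-Bessel expansion
converge almost everywhere. We remove the radial symmetry. For every $\nu>-1$
and $\delta>0$ we find the critical angular regularity under which this range,
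endpoint included, remains valid. For the Dirichlet Laplacian on the disc and
functions in $L^p_{\rm rad}L^2_{\rm ang}$, the radial theorem remains true if
$\delta>1/6$ and becomes false if $\delta<1/6$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $z_{\mu,1}<z_{\mu,2}<\cdots$ for the positive zeros of the Bessel
function $J_\mu$, and $\T=\mathbb{R}/2\pi\Z$. For a fixed $\nu>-1$, the functions
\[
\psi_{m,k}(r,\theta)=
\frac{r^{-\nu}J_\mu(z_{\mu,k}r)\,e^{im\theta}}{\sqrt{\pi}\,|J_{\mu+1}(z_{\mu,k})|},
\qquad \mu=\nu+|m|,\quad m\in\Z,\quad k\ge1,
\]
form an orthonormal basis of $L^2((0,1)\times\T,r^{2\nu+1}dr\,d\theta)$. Those
with $m=0$ are the usual Fourier-Bessel system of order $\nu$. For $\nu=0$ the
basis consists of all the Dirichlet eigenfunctions of the disc, and for
$\nu=n/2-1$ the radial factors are those of the Dirichlet eigenfunctions of the
ball $B^n$. The Bochner-Riesz means of order $\delta>0$ and their maximal
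operator are
\[
\B^\delta_Rf=\sum_{m,k}\Big(1-\frac{z_{\nu+|m|,k}^2}{R^2}\Big)_+^\delta
\langle f,\psi_{m,k}\rangle\psi_{m,k},\qquad \B^\delta f=\sup_{R>0}|\B^\delta_Rf|.
\]

The radial case, $f=f(r)$, was settled by \'O.~Ciaurri and L.~Roncal
\cite[Theorems 1--3]{CR}; for partial sums see \cite{St}. With
\[
p_0(\delta)=\max\Big\{1,\frac{4(\nu+1)}{2\nu+3+2\delta}\Big\}
\]
and $1\le p<\infty$, they proved that $\B_R^\delta f\to f$ almost everywhere
(a.e.) for all radial $f\in L^p(r^{2\nu+1}dr)$ if and only if $p\ge p_0(\delta)$.
Their norm inequalities include the weak type $(p,p)$ of $\B^\delta$ on radial
functions for $p_0(\delta)\le p\le2$.

One cannot expect this range for arbitrary functions in $L^p$. For Fourier
integrals in the plane, T.~Tao \cite{Ta1} showed that
$\delta\ge\frac3{2p}-1$ is necessary, whereas the radial condition is
$\delta\ge\frac2p-\frac32$. X.~Li and S.~Wu \cite{LW}, and F.~Guo and X.~Wang
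\cite{GW}, have proved that $\delta>\max\{0,\frac3{2p}-1\}$ suffices there for
$5/3\le p\le2$ and for $1<p\le4/3$, respectively. For convergence in norm,
however, the radial exponents reappear in the mixed norm spaces
$L^p_{\rm rad}L^2_{\rm ang}$. This was shown for multidimensional
Fourier-Bessel series by P.~Balodis and A.~C\'ordoba \cite{BC}. We ask whether
the same happens for a.e.\ convergence. The answer depends on $\delta$.

For $f=\sum_m f_m(r)e^{im\theta}$, $1\le p<\infty$ and $\alpha\ge0$, let
\[
\|f\|_{X^{p,\alpha}}=\bigg(\int_0^1\Big(\sum_m(1+|m|)^{2\alpha}|f_m(r)|^2\Big)^{p/2}
r^{2\nu+1}\,dr\bigg)^{1/p}.
\]
Thus $X^{p,0}=L^p_{\rm rad}L^2_{\rm ang}$, and each $X^{p,\alpha}$ contains all
the radial functions of $L^p$. Put
\[
\alpha_0(\delta)=\frac1{2p_0(\delta)}-\frac14-\delta .
\]
Our main result contains the convergence theorem of \cite{CR} for all $\nu$ and
$\delta$.

\begin{Theo}\label{th:main}
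Let $\nu>-1$, $\delta>0$ and $\alpha\ge0$.
\begin{enumerate}
\item[a)] Let $\alpha>\alpha_0(\delta)$ and $1\le p<\infty$. Then
$\B_R^\delta f\to f$ a.e.\ for every $f\in X^{p,\alpha}$ if and only if
$p\ge p_0(\delta)$.
\item[b)] Let $\alpha<\alpha_0(\delta)$. Then there are $p>p_0(\delta)$ and
$f\in X^{p,\alpha}$ such that $\limsup_{R\to\infty}|\B_R^\delta f|=\infty$ on a
set of positive measure.
\end{enumerate}
\end{Theo}

If $\delta\le\nu+1/2$, then $\alpha_0(\delta)=\frac{1-(8\nu+6)\delta}{8(\nu+1)}$.
For $\nu\ge0$ the sign of $\alpha_0$ changes only at $\delta=1/(8\nu+6)$, and
beyond that value no angular regularity is needed.

\begin{Cor}\label{cor:ball}
Consider the Bochner-Riesz means of the Dirichlet Laplacian of $B^n$ on
$L^p_{\rm rad}L^2_{\rm ang}$, $1\le p<\infty$, acting on all functions if $n=2$
and on axially symmetric functions if $n\ge3$. Let $\nu=n/2-1$. If
$\delta>\frac1{4n-2}$, they converge a.e.\ for all such functions exactly when
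$p\ge p_0(\delta)$. If $0<\delta<\frac1{4n-2}$, a.e.\ convergence fails for
some $p>p_0(\delta)$.
\end{Cor}

Part a) of Theorem \ref{th:main} comes from a weak type inequality on annuli.
From now on
\[
\sigma=\frac1p-\frac12 .
\]

\begin{Theo}\label{th:max}
Let $\nu>-1$, $\delta>0$, $\alpha\ge0$, $p_0(\delta)\le p<2$ and
$\delta+\alpha>\sigma/2$. For each interval $I_0=[r_0,r_1]\subset(0,1)$,
\[
\|\B^\delta f\|_{L^{p,\infty}(I_0;L^2(\T))}\le C\|f\|_{X^{p,\alpha}}.
\]
\end{Theo}

Part b) comes from two necessary conditions that have no radial counterpart.

\begin{Theo}\label{th:neg}
Let $\nu>-1$, $\delta>0$, $\alpha\ge0$ and $1\le p\le2$. If
$\B^\delta f<\infty$ a.e.\ for every $f\in X^{p,\alpha}$, then
\begin{equation}\label{eq:nec}
2\delta+\alpha\ge\Big(2\nu+\frac52\Big)\sigma-\frac12
\qquad\text{and}\qquad \delta+\alpha\ge\sigma-\frac14 .
\end{equation}
\end{Theo}

Two questions are left open: the case $\alpha=\alpha_0(\delta)$ at
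$p=p_0(\delta)$, and the exact range of $p$ when $\alpha<\alpha_0(\delta)$. For
instance, on the disc with $\alpha=0$ and $\delta\le1/6$, Theorems \ref{th:max}
and \ref{th:neg} give convergence if $\frac1p<\frac12+2\delta$ and divergence if
$\frac1p>\frac{7+8\delta}{10}$.

The proof in \cite{CR} uses the size of the kernel, whereas here its oscillation
is essential. We interpolate between an $L^2$ estimate, which improves when $f$
is supported near the origin, and an estimate for data carried by one circle,
which costs a quarter of an angular derivative. In the plane, the first kind of
gain is due to Tao \cite{Ta2}, and the local constancy in $R$ behind it is
combined with bilinear estimates in \cite{GW}. The second estimate is a relative
of Carleson's theorem for the Schr\"odinger equation \cite{Ca}. The main
difficulty is that both must hold for waves that have been reflected arbitrarily
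often at $r=1$; Lemma \ref{lem:sup} deals with this. We also use the Whitney
decomposition familiar from \cite{TVV}. The first example in Theorem
\ref{th:neg} adapts the train tracks of the distance set problem \cite{KT,GIOW},
and the second is a travelling wave packet as in \cite{DK,Ta1}.

Section \ref{sec:main} derives Theorem \ref{th:main} from the other two theorems.
Sections \ref{sec:local} and \ref{sec:refl} prove Theorem \ref{th:max}, and
Section \ref{sec:neg} proves Theorem \ref{th:neg} and the corollary. A lemma on
Bessel functions is postponed to Section \ref{sec:tech}.

The constants implicit in $\lesssim$ and $\simeq$ may depend on
$\nu,\delta,\alpha,p,I_0$, on orders of differentiation, and on an arbitrarily
small $\eps>0$ that may change from line to line. We often use
\begin{equation}\label{eq:sob}
\sup_J|u|^2\lesssim\Omega\int_J|u|^2+\Omega^{-1}\int_J|u'|^2,
\end{equation}
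valid on an interval $J$ whenever $\Omega\gtrsim|J|^{-1}$.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The necessity in a) already holds for radial functions \cite{CR}. Since the
spaces decrease as $p$ grows, it is enough to prove the sufficiency for
$p=p_0(\delta)<2$. There $\alpha>\alpha_0(\delta)$ means
$\delta+\alpha>\sigma/2$, so Theorem \ref{th:max} applies. The span of the
$\psi_{m,k}$ is dense in $X^{2,\alpha}$, hence in $X^{p,\alpha}$, and the means
converge on it. The usual density argument gives a.e.\ convergence on every
$I_0\times\T$.

For b), take first $p=p_0(\delta)$. If $p>1$, then
$\delta=(2\nu+2)\sigma-1/2$ and the first condition in \eqref{eq:nec} reads
$\alpha\ge\alpha_0(\delta)$. If $p=1$, the second one does. Thus \eqref{eq:nec}
fails at $p_0(\delta)$, and also for slightly larger $p$. By Theorem
\ref{th:neg}, some $f\in X^{p,\alpha}$ has $\B^\delta f=\infty$ on a set of
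positive measure. This proves b), since bounded values of $R$ involve only
finitely many terms. \qed

\section{Decomposition of the means. The local part}\label{sec:local}

In Theorem \ref{th:max} the component $m=0$ is covered by \cite{CR}, and
$\theta\mapsto-\theta$ exchanges $m<0$ and $m>0$. We therefore consider
functions with $f_m=0$ for $m\le0$ and write
\[
F(r,\theta)=r^\nu e^{i\nu\theta}f(r,\theta)=\sum_\mu F_\mu(r)e^{i\mu\theta},
\qquad \widetilde F_\mu(t)=\int_0^1F_\mu(s)J_\mu(ts)\,s\,ds .
\]
Here $\mu$ runs over the \emph{orders} $\nu+1,\nu+2,\dots$, all of them
positive. Let $\|F\|_p$ be the norm in $L^p(r\,dr;L^2(\T))$. If $F$ is supported
where $r\simeq\rho$, then
\begin{equation}\label{eq:norms}
\|F\|_p\simeq\rho^{-2\nu\sigma}\|f\|_{X^{p,0}},\qquad
\|F\|_1\lesssim\rho^{1-2\sigma}\|F\|_p .
\end{equation}

\subsection{Technical lemmas}

Let $\omega_\mu=2\arg H^{(1)}_\mu+\pi$, where $H^{(1)}_\mu=J_\mu+iY_\mu$ and the
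argument is continuous and tends to $-\pi/2$ at $0$. The Wronskian identity
gives $\omega_\mu'(t)=4/(\pi t|H_\mu^{(1)}(t)|^2)$. The positive zeros $z$ of
$J_\mu$ are the points where $\omega_\mu\in2\pi\Z$, and at them
$2/J_{\mu+1}(z)^2=2\pi z/\omega_\mu'(z)$. So the multiplier $g(z_{\mu,k})$ acts
on $F$ by
\begin{equation}\label{eq:gA}
g(A)F(r,\theta)=\sum_\mu e^{i\mu\theta}\sum_{z=z_{\mu,k}}
g(z)\frac{2\pi z}{\omega_\mu'(z)}J_\mu(zr)\widetilde F_\mu(z).
\end{equation}
Since $z>\mu$, we have $|H^{(1)}_\mu(z)|\lesssim1$. Thus each term is
$O(|g(z)|z^C\|f\|_{X^{1,0}})$. There are $O(R^2)$ terms with $z\le R$.

For $x>\mu$ put $\varphi(\mu,x)=\sqrt{x^2-\mu^2}-\mu\arccos(\mu/x)$. Then
$\varphi_{\mu\mu}=(x^2-\mu^2)^{-1/2}$ and
$\varphi_{\mu x}=-\frac\mu x\varphi_{\mu\mu}$. Hence, if
$\min\{1,x/\mu-1\}\simeq h$ and $k\ge1$,
\begin{equation}\label{eq:phi}
(hx)^k|\partial_x^k\varphi_{\mu\mu}|\lesssim\frac1{x\sqrt h}
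\simeq hx|\partial_x\varphi_{\mu\mu}|,\qquad
(hx)^k|\partial_x^k\varphi_{\mu}|\lesssim\frac{h\mu}{x\sqrt h}.
\end{equation}
When $\mu/t$ stays below a constant less than $1$, Debye's expansion
\cite[Ch.~8]{Wa} states that, for large $t$,
\begin{equation}\label{eq:debye}
H^{(1)}_\mu(t)=\sqrt{2/\pi}\,(t^2-\mu^2)^{-1/4}e^{i(\varphi(\mu,t)-\pi/4)}
\big(1+O(t^{-1})\big).
\end{equation}
It is a stationary phase expansion with smooth parameter $\mu/t$, so each
derivative of the error in $\mu$ or $t$ gains a further factor $t^{-1}$. In that
range, for real $\mu\ge\nu+1$ and $k\ge1$, we get
\begin{equation}\label{eq:omega}
\begin{gathered}
\partial_t\omega\simeq1,\qquad \partial_\mu^2\omega\simeq t^{-1},\qquad
-\partial_t\partial_\mu\omega\simeq\mu t^{-2},\\
|\partial_t^k\omega|\lesssim1,\qquad
|\partial_t^k\partial_\mu^2\omega|\lesssim t^{-1-k},\qquad
|\partial_t^k\partial_\mu\omega|\lesssim\mu t^{-1-k}.
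\end{gathered}
\end{equation}

The next lemma, proved in Section \ref{sec:tech}, lets us treat the turning
point $x=\mu$ together with the oscillatory region.

\begin{Lem}\label{lem:bessel}
Let $L\ge\nu+1$. For $L\le\mu\le2L$ and $x\gtrsim L$, the function
$x^{1/2}J_\mu(x)$ is a sum of $O(\log(2+L))$ terms
\[
h^{-1/4}b_\mu(x)e^{\pm i\varphi(\mu,\kappa x)} .
\]
In each term the sign and the numbers $L^{-2/3}\lesssim h\le1$ and
$1\le\kappa\lesssim1$ are independent of $\mu$ and $x$. Moreover
$|b_\mu^{(k)}(x)|\lesssim(hx)^{-k}$ for $k\ge0$, and
$\min\{1,\kappa x/\mu-1\}\simeq h$ on the support of $b_\mu$.
\end{Lem}

\begin{Lem}\label{lem:window}
Let $F_\mu$ be supported in $[\rho,2\rho]$, with $1+\mu\lesssim\lambda\rho$. For
disjoint intervals $J$ of length $\simeq1/\rho$ on which $t\simeq\lambda$,
\[
\lambda\sum_J\sup_J\big(|\widetilde F_\mu|+\rho^{-1}|\widetilde F_\mu'|\big)^2
\lesssim\rho\int|F_\mu(s)|^2s\,ds .
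\]
\end{Lem}

\begin{proof}
Use $J_\mu'(x)=\frac\mu xJ_\mu(x)-J_{\mu+1}(x)$ and Plancherel's theorem for the
Hankel transforms of orders $\mu,\mu+1,\mu+2$. They give
$\lambda\int_{t\simeq\lambda}|\widetilde F_\mu^{(k)}|^2dt\lesssim
\rho^{2k}\int|F_\mu|^2s\,ds$ for $k\le2$. Now apply \eqref{eq:sob} with
$\Omega=\rho$.
\end{proof}

We use the standard dyadic decomposition of the planar Bochner-Riesz kernel
$K(|x|)=c_\delta|x|^{-1-\delta}J_{1+\delta}(|x|)$. Take a smooth nonnegative
partition of unity $\sum_{j\ge0}\chi_j=1$ on $[0,\infty)$, with
$\chi_j=\chi(2^{-j}\cdot)$ for $j\ge1$ and $\chi$ supported in $[1/2,2]$. Put
$K_j=2^{j\delta}\chi_jK$, and let $\m_j(|\xi|)$ be the Fourier transform of
$K_j(|x|)$ on $\mathbb{R}^2$. Then
\begin{equation}\label{eq:dec}
(1-u^2)_+^\delta=\sum_{j\ge0}2^{-j\delta}\m_j(u),\qquad
K_j(u)=2^{-3j/2}\sum_\pm e^{\pm iu}a_{j,\pm}(2^{-j}u)\quad(j\ge1),
\end{equation}
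where the $a_{j,\pm}$ are supported in $[1/2,2]$ and uniformly smooth. For
$j\ge1$ the Fourier transform of $\chi_j(|x|)$ has all its moments equal to
zero. Taylor's formula then shows that $\m=\m_j$, $j\ge0$, satisfies
\begin{equation}\label{eq:mj}
|\m^{(k)}(u)|\le C_{k,k'}H^k\big(1+H\big|1-|u|\big|\big)^{-k'},\qquad k,k'\ge0,
\end{equation}
with $H=2^j$. Conversely, such multipliers are controlled by the means.

\begin{Lem}\label{lem:sub}
If $\m$ is even and satisfies \eqref{eq:mj} with $H\ge1$, then
$|\m(A/R)F|\lesssim H^\delta r^\nu\B^\delta f$ for all $R>0$.
\end{Lem}

\begin{proof}
This is the classical subordination argument. Let $G(x)=\m(\sqrt x)$ and
$k=\lfloor\delta\rfloor+2$. For a suitable constant $c$, the function
$W(u)=c\int_u^\infty(x-u)^{k-2-\delta}G^{(k)}(x)\,dx$ satisfies
$G(x)=\int_0^\infty(1-x/u)_+^\delta u^\delta W(u)\,du$. It decays rapidly at
infinity, and integration by parts gives
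$|W(u)|\lesssim H^{1+\delta}(1+H|1-u|)^{-2-\delta}$. Thus
$\int u^\delta|W(u)|\,du\lesssim H^\delta$.
\end{proof}

\subsection{The local part}

Let $T_0=\frac1{10}\min\{r_0,1-r_1\}$, and let $I_1$ be the $3T_0$-neighbourhood
of $I_0$. If $r\in I_0$ and $2^j/R\le T_0$, then
\begin{equation}\label{eq:conv}
\m_j(A/R)F(r,\theta)=\int_{I_1}\int_{-\pi/2}^{\pi/2}
R^2K_j(RD(\phi))F(s,\theta-\phi)\,d\phi\,s\,ds,
\end{equation}
where $D(\phi)=(r^2+s^2-2rs\cos\phi)^{1/2}$. Indeed, $J_\mu(zr)e^{i\mu\theta}$
solves $\Delta u+z^2u=0$ in the Euclidean disc of radius $3T_0$ around the
point. Its mean on the concentric circle of radius $a$ is therefore $J_0(za)$
times its value at the centre. This proves \eqref{eq:conv} for the basis, and
the general case follows by density.

\begin{Prop}\label{prop:local}
Let $S_jF=\sup_{R\ge2^j/T_0}|\m_j(A/R)F|$ and $1\le L\le\infty$. If $F_\mu=0$ for
$\mu>L$, then, for $1\le p\le2$,
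\[
\|S_jF\|_{L^{p,\infty}(I_0;L^2(\T))}\lesssim
2^{j\eps}\min\{L,2^j\}^{\sigma/2}\|\mathbf{1}_{I_1}F\|_p .
\]
\end{Prop}

\begin{proof}
For $p=2$ this follows from \eqref{eq:conv} and the usual square function
argument in the plane. Namely, $\m(u)=\m_j(u)-\m_j(0)e^{-u^2}$ satisfies
$\int|\m|^2\frac{du}u\int|u\m'|^2\frac{du}u\lesssim1$, and the Gaussian term is
bounded by the Hardy-Littlewood maximal function. By interpolation it remains
to treat $p=1$.

Fix $\lambda$ with $T=2^j/\lambda\le T_0$, fix $r$ and $s$, and put $w=|r-s|$.
The inner integral in \eqref{eq:conv}, with $R\in[\lambda,2\lambda]$, defines an
operator $\mathcal{K}_\lambda(r,s)$ from the $L^2_\theta$ functions with orders at most
$L$ into $L^2_\theta L^\infty_R$. It vanishes if $w>2T$. We claim that
\begin{equation}\label{eq:Kl}
\|\mathcal{K}_\lambda(r,s)\|\lesssim B\,(Tw)^{-1/2},\qquad
B=2^{j\eps}\min\{L,2^j\}^{1/4}.
\end{equation}
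For $j=0$ it suffices to take absolute values. Let $j\ge1$ and use
\eqref{eq:dec}. After a dyadic partition in $\phi$, and by symmetry, we must
estimate $\lambda^{1/2}T^{-3/2}$ times the operators
\[
\mathcal{T}_\Theta g(\theta)=\int e^{iR(\theta)D(\phi)}b(\theta,\phi)g(\theta-\phi)\,d\phi .
\]
Here $R(\theta)\in[\lambda,2\lambda]$ is measurable, $\Theta\lesssim T$,
$|\partial_\phi^kb|\lesssim\Theta^{-k}$, and $b$ is supported in
$\Theta/2\le\phi\le2\Theta<\pi/2$. On this interval $D\simeq T$,
$D'=rs\sin\phi/D\simeq\Theta/T$ and $|D^{(k)}|\lesssim T^{1-k}$. With
$v=D^2-w^2$, a computation gives
\[
-(\log D')''=\frac{2(w^2+v)^2+v(1+\cos\phi)(w^2\cos\phi-v)}{2D^4\sin^2\phi}
\ge\frac{w^2}{D^2\sin^2\phi}.
\]
The kernel of $\mathcal{T}_\Theta\mathcal{T}_\Theta^*$ at $(\theta,\theta')$ is
an oscillatory integral in $\phi$. Its phase has derivative
$-R(\theta')D'(\theta'-\phi)(e^{G(\phi)}-1)$, where
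\[
G(\phi)=\log\frac{R(\theta)D'(\theta-\phi)}{R(\theta')D'(\theta'-\phi)},\qquad
|G'|\gtrsim\gamma:=\frac{w^2|\theta-\theta'|}{T^2\Theta^2}.
\]
The function $G$ is bounded and monotone. The set where $|G|\le\eta$ contributes
$O(\eta/\gamma)$, and one integration by parts bounds the rest by
$O(T/(\lambda\Theta\eta))$. Optimizing in $\eta$, the kernel is
$O((T/(\lambda\Theta\gamma))^{1/2})$. It is supported in
$|\theta-\theta'|\le2\Theta$, so Schur's test yields
\[
\lambda^{1/2}T^{-3/2}\|\mathcal{T}_\Theta\|\lesssim(Tw)^{-1/2}(\Theta/\Theta_0)^{1/2},
\qquad\Theta_0=(T/\lambda)^{1/2}.
\]
Summing over $\Theta\lesssim T$ proves \eqref{eq:Kl} if $L\ge2^j$. If $L<2^j$, we
use this bound only for $\Theta\le2^{j\eps}L^{1/2}\Theta_0$. For larger $\Theta$
and $g=e^{i\mu\theta}$, each integration by parts gains
$(L+\Theta^{-1})\Theta_0^2/\Theta\lesssim2^{-j\eps}$, because $L\Theta_0^2\le1$.
Those $\Theta$ therefore contribute $O(T^{-1})$, and \eqref{eq:Kl} follows.

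Thus $\int\|\mathcal{K}_\lambda(r,s)\|\,dr\lesssim B$. Taking absolute values
also gives $\int\|\partial_s\mathcal{K}_\lambda(r,s)\|\,dr\lesssim2^j\lambda$.
Summing over $\lambda=2^{j+i}/T_0$, $i\ge0$, with $r$ restricted to $I_0$, we get
\begin{multline*}
\sum_\lambda\int_{|r-s|>2|s-s'|}\|\mathcal{K}_\lambda(r,s)-\mathcal{K}_\lambda(r,s')\|\,dr\\
\lesssim\sum_{\lambda|s-s'|\le2^{j+1}}\min\{B,2^j\lambda|s-s'|\}\lesssim(1+j)B .
\end{multline*}
This is H\"ormander's condition for the operator-valued kernel of $S_j$.
Together with the $L^2$ bound it implies weak type $(1,1)$ with constant
$O((1+j)B)$, by the vector-valued Calder\'on-Zygmund theorem \cite{RRT}.
\end{proof}

\section{The part with reflections. Proof of Theorem \ref{th:max}}\label{sec:refl}

Choose $b_0$ and $0<c_1<1/2$ with $r_1(1+2c_1)<b_0<1-c_1$. Let $\lambda$ run over
the large powers of $1+c_1$, and put
$\mathcal{I}=[(1-c_1)\lambda,(1+2c_1)\lambda]$. For
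$\lambda\le R\le(1+c_1)\lambda$ and $T=2^j/\lambda\ge T_0$, let
$g_R(t)=\m_j(t/R)\zeta(t/\lambda)$. Here $\zeta$ is a fixed smooth function,
supported in $[1-c_1,1+2c_1]$ and equal to $1$ near $[1,1+c_1]$. Define
\[
\mathcal{M}_{\lambda,j}F=\sup_{\lambda\le R\le(1+c_1)\lambda}
\Big|g_R(A)\sum_{\mu\le b_0\lambda}F_\mu e^{i\mu\theta}\Big| .
\]
On $I_0\times\T$ and for these $R$ we have, uniformly in $j$,
\begin{equation}\label{eq:red}
|\m_j(A/R)F|\le\mathcal{M}_{\lambda,j}F+C\|f\|_{X^{1,0}}.
\end{equation}
Indeed, the part removed by $\zeta$ is controlled by \eqref{eq:mj}, since
$2^j\gtrsim\lambda$. Also, $J_\mu(tr)=O(e^{-c\lambda})$ if $\mu>b_0\lambda$,
$t\in\mathcal{I}$ and $r\le r_1$. In the rest of this section all orders are at
most $b_0\lambda$, so \eqref{eq:omega} holds on $\mathcal{I}$.

\begin{Prop}\label{prop:refl}
Let $F$ be supported in $\rho\le s\le2\rho$, with orders in $[L,2L)$. Suppose
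that $\Lambda:=\lambda\rho\ge1$ and $\nu+1\le L\le20\Lambda$. Then, for
$1\le p\le2$,
\[
\|\mathcal{M}_{\lambda,j}F\|_{L^2(I_0\times\T)}\lesssim
(\Lambda T)^\eps\rho^{1/2-2\sigma}L^{\sigma/2}\|F\|_p .
\]
\end{Prop}

\subsection{Bilinear estimates}

A \emph{pair of size $l$} consists of two sets $P,Q\subset[L,2L)$, each of at
most $l$ consecutive orders, such that $|\mu-\mu'|\simeq l$ for $\mu\in P$ and
$\mu'\in Q$. Write $V_P=\sum_{\mu\in P}V_\mu$. Consider the dyadic blocks of
orders that are not adjacent but have adjacent parents. For each power of two
$l_0\ge1$ they give
\begin{equation}\label{eq:whitney}
\Big|\sum_\mu V_\mu\Big|^2\le3\sum_{P\text{ of length }l_0}|V_P|^2
+\sum_{l\ge l_0}\ \sum_{(P,Q)\text{ of size }l}|V_PV_Q| .
\end{equation}
There are $O(\log(2+L))$ dyadic sizes $l$, and each block is in $O(1)$ pairs.

Given an integer $N_0\ge0$, let $\E$ be the average over the integers
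$|N|\le N_0$. Let $\langle x\rangle$ be the distance from $x$ to $2\pi\Z$.

\begin{Lem}\label{lem:bil}
Let $(P,Q)$ be a pair of size $l$, $t\in\mathcal{I}$ and $\beta\ge1$. Let
$\Phi(\mu,v)$ be real and smooth for $\mu$ in the convex hull of $P\cup Q$ and
$v\in[0,1]$, with
\begin{equation}\label{eq:curv}
|\partial_v\partial_\mu^2\Phi|\simeq\beta/\lambda,\qquad
|\partial_v^k\partial_\mu^2\Phi|\lesssim\beta/\lambda\quad(k=2,3).
\end{equation}
Put $\Psi_\mu=\Phi(\mu,v)+N\omega_\mu(t)+\mu\theta$ and
$\mathcal{C}=\min\{l,1+\frac{\lambda}{l(N_0+\beta)}\}$. Then
\[
\E\int_0^1\!\!\int_\T\Big|\sum_{\mu\in P,\,\mu'\in Q}c_{\mu\mu'}(v)
e^{i(\Psi_\mu-\Psi_{\mu'})}\Big|^2d\theta\,dv
\lesssim\mathcal{C}\sum_{\mu,\mu'}\|c_{\mu\mu'}\|_{C^2}^2 .
\]
\end{Lem}

\begin{proof}
By orthogonality in $\theta$ we may fix $d=\mu-\mu'$. Put
$\Delta_\mu=\omega_\mu(t)-\omega_{\mu-d}(t)$. Majorize $\E$ by a multiple of a
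Fej\'er average, expand the square, and integrate by parts twice in $v$. The
term indexed by $\mu,\tilde\mu$ is bounded by a constant times the product of
the two $C^2$ norms and
\[
\big(1+\beta l|\mu-\tilde\mu|/\lambda\big)^{-2}
\big(1+N_0\langle\Delta_\mu-\Delta_{\tilde\mu}\rangle\big)^{-2}.
\]
The sum of this expression in $\tilde\mu$ is at most $l$, and it is
$O(1+\lambda/(l\beta))$. By \eqref{eq:omega}, $\Delta_{\tilde\mu}$ is monotone
with increments of size $\simeq l/\lambda$. So, if $N_0\ge1$, the second factor
has sum $O(1+\lambda/(lN_0))$ over any $\lceil\lambda/l\rceil$ consecutive
orders, and the first factor is summable over these groups. Schur's test
finishes the proof.
\end{proof}

Let $\mathcal{D}(x)=\frac1{4N_0+1}\sum_{|k|\le2N_0}e^{ikx}$. The next lemma takes
a supremum in $t$ with no loss in $N_0$, on intervals whose length is not
limited by $N_0$.

\begin{Lem}\label{lem:sup}
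Let $(P,Q)$ be a pair of size $l$ and $J\subset\mathcal{I}$ an interval with
$|J|\lesssim\lambda^2/(Ll)$. Suppose that, for each $t\in J$, the phase
$\Phi(\mu,v,t)$ satisfies \eqref{eq:curv} and
$\|\partial_t\partial_\mu\Phi\|_{C^2_v}\lesssim(l|J|)^{-1}$. Put
\[
V_\mu=c_\mu(v,t)\mathcal{D}(\omega_\mu(t))e^{i\Psi_\mu},\qquad
\gamma_P^2=\sum_{\mu\in P}\sup_{t\in J}
\big(\|c_\mu\|_{C^2_v}+|J|\,\|\partial_tc_\mu\|_{C^2_v}\big)^2 .
\]
Then
\[
\E\int_0^1\!\!\int_\T\sup_{t\in J}|V_PV_Q|^2\,d\theta\,dv\lesssim
\mathcal{C}\,\gamma_P^2\gamma_Q^2 .
\]
\end{Lem}

\begin{proof}
Grouping terms by the difference of the indices gives
\[
\mathcal{D}(x)\overline{\mathcal{D}(x')}=\frac1{4N_0+1}\sum_{|k|\le4N_0}e^{-ikx'}E_k(x-x').
\]
Here $(4N_0+1)E_k(y)$ is the sum of $e^{iay}$ over an interval of integers $a$
contained in $[-2N_0,2N_0]$. Hence
$|E_k(y)|+(1+N_0)^{-1}|E_k'(y)|\lesssim(1+N_0\langle y\rangle)^{-1}$. Fix
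$\mu_0\in Q$. By the triangle inequality it is enough to estimate, for each $k$,
\[
W=\sum_{\mu\in P,\,\mu'\in Q}c_\mu\overline{c_{\mu'}}\,
e^{-ik(\omega_{\mu'}-\omega_{\mu_0})}E_k(\omega_\mu-\omega_{\mu'})
e^{i(\Psi_\mu-\Psi_{\mu'})}.
\]
Let $q=Ll/\lambda^2$ and $\Omega=|J|^{-1}+(1+N_0)q$. By \eqref{eq:omega},
\[
|\partial_t(\omega_{\mu'}-\omega_{\mu_0})|\lesssim q,\qquad
|\partial_t(\omega_\mu-\omega_{\mu'})|\simeq q .
\]
So differentiating a term of $W$ in $t$ costs $O(\Omega)$. Apply \eqref{eq:sob},
and then Lemma \ref{lem:bil} for each $t$; in $\partial_tW$ a factor $N$ is first
taken out of the sum where it occurs. We obtain the bound
\[
\mathcal{C}\,\gamma_P^2\gamma_Q^2\,\max_{\mu,\mu'}\ \Omega\int_J
\big(1+N_0\langle\omega_\mu(t)-\omega_{\mu'}(t)\rangle\big)^{-2}dt .
\]
Since $q|J|\lesssim1$, the function $\omega_\mu-\omega_{\mu'}$ covers an interval
of bounded length, at speed $\simeq q$. The last integral is therefore
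$O(\min\{|J|,((1+N_0)q)^{-1}\})=O(\Omega^{-1})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:refl}}

By interpolation we need only $p=1$ and $p=2$. Poisson summation in the variable
$\omega_\mu(t)$ turns \eqref{eq:gA} into the expansion by number of reflections,
\[
g_R(A)F=\sum_{N\in\Z}\int g_R(t)u_N\,dt,\qquad
u_N=\sum_\mu tJ_\mu(tr)\widetilde F_\mu(t)e^{i(N\omega_\mu(t)+\mu\theta)} .
\]
Take $N_0=\lceil T(2+\Lambda T)^\eps\rceil$. We have
$\|g_R^{(k)}\|_{L^1}\lesssim T^{k-1}$. By Lemma \ref{lem:bessel},
$tJ_\mu(tr)J_\mu(ts)$ and its $t$-derivatives are $O(\rho^{-1/2}\Lambda)$, and
there are $O(\Lambda)$ orders. Each integration by parts gains $T/|N|$. So the
absolute values of the terms with $|N|>N_0$ add up to $O(\rho^{-1/2}\|F\|_1)$,
which is acceptable by \eqref{eq:norms}. Set
\[
U_N=\frac1{4N_0+1}\sum_{|k|\le2N_0}u_{N+k}
=\sum_\mu tJ_\mu(tr)\widetilde F_\mu(t)\mathcal{D}(\omega_\mu(t))
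e^{i(N\omega_\mu(t)+\mu\theta)} .
\]
Then $(4N_0+1)\E U_N=\sum_kw_ku_k$, with $0\le w_k\le1$ and $w_k=1$ for
$|k|\le N_0$. Consequently
\begin{equation}\label{eq:MU}
\mathcal{M}_{\lambda,j}F\lesssim(\Lambda T)^\eps\,\E\sup_{t\in\mathcal{I}}|U_N|
+\rho^{-1/2}\|F\|_1 .
\end{equation}

\smallskip
\textbf{The case $p=2$.} If $\rho\gtrsim1$, use \eqref{eq:sob} in the variable
$R$ with $\Omega=T$, together with Parseval's identity and
$|g_R(t)|+T^{-1}|\partial_Rg_R(t)|\lesssim(1+T|t-R|)^{-2}$.

We may thus assume $\rho$ so small that $tr\ge4\mu$ throughout. Only terms with
$h\simeq1$ then occur in Lemma \ref{lem:bessel} for $J_\mu(tr)$. Each gives a sum
$\sum V_\mu$ as in Lemma \ref{lem:sup}, where $v$ is an affine parameter for
$r\in I_0$, $\beta=1$, and
\[
\Phi=\pm\varphi(\mu,\kappa tr),\qquad
c_\mu=(t/r)^{1/2}b_\mu(tr)\widetilde F_\mu(t).
\]
Divide $\mathcal{I}$ into intervals $J$ of length $\simeq1/\rho$. Since
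$l\lesssim L\lesssim\lambda\rho$, the hypotheses of Lemma \ref{lem:sup} hold by
\eqref{eq:phi}. For the blocks $P$ of any given length, Lemma \ref{lem:window}
gives
\begin{equation}\label{eq:gam}
\sum_J\sum_P\gamma_P(J)^2\lesssim\rho\|F\|_2^2 .
\end{equation}
Use \eqref{eq:whitney} with the least power of two
$l_0\ge\max\{1,\lambda/N_0\}$. For $l\ge l_0$ we have $\mathcal{C}\le2$. Lemma
\ref{lem:sup} and the Cauchy-Schwarz inequality then give
$\E\iint\sup_J|V_PV_Q|\lesssim\gamma_P\gamma_Q$.

In a block $P$ of length $l_0$, any two orders satisfy
$|\mu-\mu_0|\lesssim\lambda/N_0$. Expand $\mathcal{D}$. This writes $V_P$ as an
average of sums with phases $\Phi+N\omega_\mu+\mu\theta$, $|N|\le3N_0$. After
subtracting the phase of $\mu_0$, their $t$-derivatives are
$O(L^2/\lambda^2+L/\lambda)=O(\rho)$. So \eqref{eq:sob} and orthogonality in
$\theta$ give $\E\iint\sup_J|V_P|^2\lesssim\gamma_P^2$.

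Adding up with \eqref{eq:gam}, we get
$\E\iint\sup_t|U_N|^2\lesssim\Lambda^\eps\rho\|F\|_2^2$. By \eqref{eq:MU} this
is the required bound.

\smallskip
\textbf{The case $p=1$.} By Minkowski's inequality we may take
$\widetilde F_\mu(t)=a_\mu J_\mu(ts)$ in $U_N$, with $s\simeq\rho$ fixed. By
\eqref{eq:MU} and H\"older's inequality it suffices to show that
\begin{equation}\label{eq:L4}
\E\int_{I_0}\int_\T\sup_{t\in\mathcal{I}}|U_N|^4\,d\theta\,dr
\lesssim\rho^{-2}L^{1+\eps}\|a\|_{\ell^2}^4 .
\end{equation}
Apply Lemma \ref{lem:bessel} to $J_\mu(tr)$ and $J_\mu(ts)$. Fix one term of
each, with parameters $h_1,\kappa_1$ and $h_2,\kappa_2$. Their contribution to
$U_N$ is $(rs)^{-1/2}(h_1h_2)^{-1/4}\sum V_\mu$, where
\begin{gather*}
V_\mu=a_\mu b_{1,\mu}(tr)b_{2,\mu}(ts)\mathcal{D}(\omega_\mu)
e^{i(\Phi_1+\Phi_2+N\omega_\mu+\mu\theta)},\\
\Phi_1=\pm\varphi(\mu,\kappa_1tr),\qquad\Phi_2=\pm\varphi(\mu,\kappa_2ts).
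\end{gather*}
Put $h=\min\{h_1,h_2\}$, $\beta_1=h_1^{-1/2}$ and $\beta_2=\rho^{-1}h_2^{-1/2}$.
Note that
\begin{equation}\label{eq:hL}
1\lesssim hL\lesssim\lambda/\beta_i,\qquad i=1,2 .
\end{equation}

Divide the range of $(\mu,t,r)$ into boxes $Z\times J_0\times I$ with sides
comparable to $chL$, $ch\lambda$ and $ch_1$, for a small constant $c$. Keep the
boxes that meet the support of $b_{1,\mu}(tr)b_{2,\mu}(ts)$. On each of them
\eqref{eq:phi} applies to $\Phi_i$ with parameter $h_i$. In particular,
\[
|\partial_\mu^2\Phi_i|\simeq\beta_i/\lambda,\qquad
|\partial_t\partial_\mu\Phi_i|\lesssim L\beta_i/\lambda^2 .
\]
By the support conditions, a given $J_0\times I$ occurs with $O(1)$ intervals
$Z$. A given $Z$ occurs with $O(h_2/h)$ intervals $J_0$, and a given
$Z\times J_0$ with $O(1)$ intervals $I$. We claim that, for every box and every
pair $(P,Q)$ of size $l$ in $Z$,
\begin{equation}\label{eq:box}
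\E\,\frac1{|I|}\int_I\int_\T\sup_{t\in J_0}|V_PV_Q|^2\,d\theta\,dr
\lesssim hL\,\|a\|_{\ell^2(P)}^2\|a\|_{\ell^2(Q)}^2 .
\end{equation}
Assume this. By \eqref{eq:whitney} with $l_0=1$, the same average of
$\sup_{J_0}|V_Z|^4$ is $O(hL^{1+\eps}\|a\|_{\ell^2(Z)}^4)$. Summing over the
boxes gives \eqref{eq:L4}, because
\[
(h_1h_2)^{-1}\cdot h_1\cdot(h_2/h)\cdot hL=L .
\]
We prove \eqref{eq:box} in two cases, separated by a large constant $C_0$. Note
that $l\lesssim hL$.

Suppose first that $\beta_2\le C_0(N_0+\beta_1)$, and let
$\beta_*=\max\{\beta_1,\beta_2\}$. Divide $J_0$ into
$\lceil1+hLl\beta_*/\lambda\rceil$ equal intervals $J$, so that
$|J|\lesssim\lambda^2/(Ll\beta_*)$. Apply Lemma \ref{lem:sup} on each of them,
with $v$ parametrizing $I$, $\Phi=\Phi_1$, $\beta=\beta_1$ and
\[
c_\mu=a_\mu b_{1,\mu}b_{2,\mu}e^{i(\Phi_2(\mu)-\Phi_2(\mu_0))},
\qquad\mu_0\in P\text{ fixed}.
\]
Here $\gamma_P\lesssim\|a\|_{\ell^2(P)}$, and likewise for $Q$. By \eqref{eq:hL},
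the resulting constant is at most a multiple of
\[
\mathcal{C}\Big(1+\frac{hLl\beta_*}\lambda\Big)\le
l+hL\frac{l\beta_*}{\lambda}+hL\frac{\beta_*}{N_0+\beta_1}\lesssim hL .
\]

Suppose now that $\beta_2>C_0(N_0+\beta_1)$. Then $h\simeq h_2$, with constants
independent of $C_0\ge1$. This is clear if $h_1\simeq1$; otherwise
$L\simeq\lambda$, so $\rho\simeq1$, and $\beta_2>\beta_1$ gives
$h_2\lesssim h_1$. Expand $\mathcal{D}$ in $V_Z$ \emph{before} applying
\eqref{eq:whitney}. By convexity, the bound for $\sup_{J_0}|V_Z|^4$ used above
follows if we prove \eqref{eq:box} with $\mathcal{D}$ replaced by $1$, uniformly
for fixed $r$ and $|N|\le3N_0$. In this case we prove and use \eqref{eq:box} only
in that form.

Let $v$ parametrize $J_0$ and put $\Phi=\Phi_1+\Phi_2+N\omega_\mu$. If $C_0$ is
large, \eqref{eq:phi} and \eqref{eq:omega} show that $\Phi_2$ dominates. Thus
\eqref{eq:curv} holds with $\beta=\beta_2$, and
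$\|\partial_v\partial_\mu\Phi\|_{C^2_v}\lesssim hL\beta_2/\lambda$. Apply
\eqref{eq:sob} in $v$ to $V_P\overline{V_Q}$ with $\Omega=1+hLl\beta_2/\lambda$,
and then Lemma \ref{lem:bil} with $0$ in place of $N_0$. By \eqref{eq:hL} the
constant obtained is
\[
\Big(1+\frac{hLl\beta_2}\lambda\Big)\min\Big\{l,1+\frac\lambda{l\beta_2}\Big\}
\lesssim hL .
\]
This completes the proof of Proposition \ref{prop:refl}. \qed

\subsection{Proof of Theorem \ref{th:max}}

The condition $p\ge p_0(\delta)$ implies $\delta\ge(2\nu+2)\sigma-1/2$. Hence
$\delta'=\min\{\delta,\max\{\nu+\frac12,\frac12\}\}$ satisfies
\begin{equation}\label{eq:dprime}
\delta'\ge(2\nu+2)\sigma-\tfrac12,\qquad
(\sigma/2-\alpha)_+<\delta'<\nu+\tfrac32 .
\end{equation}
Bounded values of $R$ contribute $O(\|f\|_{X^{1,0}})$ to $\B^\delta f$. So
\eqref{eq:dec} and \eqref{eq:red} give, on $I_0\times\T$,
\begin{equation}\label{eq:split}
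\B^\delta f\lesssim\|f\|_{X^{1,0}}+\sum_j2^{-j\delta'}S_jF
+\sup_\lambda\sum_{2^j\ge T_0\lambda}2^{-j\delta'}\mathcal{M}_{\lambda,j}F .
\end{equation}
In $S_jF$, split the orders into $O(1+j)$ dyadic blocks below $2^j$ and one
remaining part. By Proposition \ref{prop:local}, the weak norm of $S_jF$ is
$O(2^{j\eps+j(\sigma/2-\alpha)_+}\|f\|_{X^{p,\alpha}})$. By \eqref{eq:dprime} the
terms of the first sum decay geometrically. This allows us to add them, also
when $p=1$.

For the last term of \eqref{eq:split}, let $F^\rho$ and $f^\rho$ be the
restrictions of $F$ and $f$ to $\rho\le s<2\rho$, for
$\rho=\frac12,\frac14,\dots$. Proposition \ref{prop:refl} leaves out some orders
$\mu>20\Lambda$ when $\Lambda\ge1$, and all orders when $\Lambda<1$. For these we
use \eqref{eq:gA} directly, with
\[
\sum_k|g_R(z_{\mu,k})|\lesssim1,\qquad
|J_\mu(tr)|\lesssim\frac{1+\mu}{\lambda^{1/2}},\qquad
|J_\mu(ts)|\le\frac{(2\Lambda)^\mu}{\Gamma(\mu+1)} .
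\]
Their contribution to $\mathcal{M}_{\lambda,j}F^\rho$ is at most
\[
C\lambda^{1/2}\min\{\Lambda^{\nu+1},e^{-\Lambda}\}\|F^\rho\|_1
\lesssim\min\{\Lambda^{\nu+3/2},1\}\,\rho^{1/2-2\sigma}\|F^\rho\|_p .
\]
Now $2^j=\Lambda T/\rho$, and $\rho^{\delta'+1/2-(2\nu+2)\sigma}\le1$ by
\eqref{eq:dprime}. Summing Proposition \ref{prop:refl} over dyadic $L$ and using
\eqref{eq:norms}, we find
\[
2^{-j\delta'}\|\mathcal{M}_{\lambda,j}F^\rho\|_{L^2(I_0\times\T)}
\lesssim w(\Lambda,T)\|f^\rho\|_{X^{p,\alpha}},
\]
where
\[
w(\Lambda,T)=T^{\eps-\delta'}
\begin{cases}\Lambda^{\eps+(\sigma/2-\alpha)_+-\delta'},&\Lambda\ge1,\\
\Lambda^{\nu+3/2-\delta'},&\Lambda<1.\end{cases}
\]
Group the triples $(\lambda,j,\rho)$ according to the integers $i,k$ with
$\Lambda\in[2^i,2^{i+1})$ and $T\in[2^k,2^{k+1})$. Within a group, $\lambda$
determines $j$ and $\rho$, and each $\rho$ occurs $O(1)$ times. Bound the
supremum in $\lambda$ by the $\ell^2$ norm. Since $p\le2$, the $L^2$ norm of the
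contribution of the group is at most
\[
Cw(2^i,2^k)\Big(\sum_\rho\|f^\rho\|_{X^{p,\alpha}}^2\Big)^{1/2}
\le Cw(2^i,2^k)\|f\|_{X^{p,\alpha}} .
\]
For small $\eps$, \eqref{eq:dprime} makes these constants summable over
$i\in\Z$ and $2^{k+1}>T_0$. \qed

\section{Proofs of Theorem \ref{th:neg} and Corollary \ref{cor:ball}}\label{sec:neg}

\begin{proof}[Proof of Theorem \ref{th:neg}]
By Banach's continuity principle, the hypothesis makes $\B^\delta$ continuous at
$0$ from $X^{p,\alpha}$ to the topology of convergence in measure. So a bound
$\B^\delta f\ge Y$ on a subset of $I_0\times\T$ of measure $\gtrsim1$ forces
$Y\lesssim\|f\|_{X^{p,\alpha}}$. We take $I_0=[1/3,2/3]$, a small constant
$\eta>0$, and a nonzero smooth function $\xi\ge0$ supported in $[-1,1]$.

\smallskip
\textbf{The first condition.} Let $M$ be large, $\lambda=M^{2+\eps}$ with
$0<\eps<1$, and $\rho=M/\lambda$. Define
\begin{gather*}
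E=\{s\in[1,2]:\operatorname{dist}(s,2\pi M^{-1/2}\Z)\le\eta/M\},
\qquad|E|\simeq M^{-1/2},\\
G(s,\phi)=\mathbf{1}_E(s)\,\xi(M^{1/2}\phi/\eta)\,e^{iMs\sin\phi},\qquad
G_\mu(s)=\int_{\mathbb{R}}G(s,\phi)e^{-i\mu\phi}\,d\phi .
\end{gather*}
Then $|G_\mu(s)|\lesssim M^{-1/2}(1+M^{-1/2}|\mu-Ms|)^{-k}$ for all $k$. Let
$F_\mu(s)=e^{-i\pi\mu/4}G_\mu(s/\rho)$ for $\mu\in(\nu+2\Z)\cap[M/2,3M]$, and
$F_\mu=0$ otherwise. We have
\begin{equation}\label{eq:normf}
\|F\|_2^2\lesssim\rho^2M^{-1},\qquad
\|f\|_{X^{p,\alpha}}\lesssim\rho^{1+(2\nu+2)\sigma}M^{\alpha-1/2-\sigma/2}.
\end{equation}

Choose a set $\mathcal{Z}\subset\pi(\Z+\frac\nu2-\frac14)\cap[\lambda,2\lambda]$
such that $\rho\mathcal{Z}$ is $\eta/2$-separated and $\eta$-dense in $[M,2M]$.
For $t\in\mathcal{Z}$ let $g_t$ be the translate by $t$ of a fixed smooth
function supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Lemma
\ref{lem:sub} gives $|g_t(A)F|\lesssim\lambda^\delta\B^\delta f$ on
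$I_0\times\T$.

For our orders and $x\simeq\lambda$ we have
$\varphi(\mu,x)=x-\pi\mu/2+O(M^{-\eps})$. By \eqref{eq:debye}, $J_\mu$ has
exactly one zero $z$ in the support of $g_t$. It satisfies $z=t+O(M^{-\eps})$,
$\omega_\mu'(z)=2+O(M^{-\eps})$, and
\[
J_\mu(zr)=\Big(\frac2{\pi tr}\Big)^{1/2}e^{-i\pi(\mu-\nu)/2}
\Big[\cos\Big(tr-\frac{\pi\nu}2-\frac\pi4\Big)+O(M^{-\eps})\Big].
\]
Insert this in \eqref{eq:gA} and replace $\widetilde F_\mu(z)$ by
$\widetilde F_\mu(t)$. In $\widetilde F_\mu(t)$ use Schl\"afli's formula
\cite[\S6.2]{Wa},
\[
J_\mu(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(x\sin u-\mu u)}\,du+O(x^{-1}).
\]
Then extend the sum of the main terms to all $\mu\in\nu+2\Z$ and apply Poisson
summation. The result is
\begin{multline}\label{eq:far}
g_t(A)F(r,\theta)=e^{i\pi\nu/2}\Big(\frac{2\pi t}r\Big)^{1/2}\rho^2\\
\times\Big[\cos\Big(tr-\frac{\pi\nu}2-\frac\pi4\Big)
\Gamma\Big(\rho t,\theta-\frac{3\pi}4\Big)+\mathcal{E}_t(r,\theta)\Big],
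\end{multline}
where
\[
\Gamma(\tau,y)=\frac12\sum_{k\in\Z}e^{-i\pi\nu k}\int_1^2\!\int_{-\pi}^\pi
e^{i\tau s\sin u}G(s,y-u+k\pi)\,du\,s\,ds .
\]
Uniformly in $r\in I_0$, the error satisfies
\begin{equation}\label{eq:err}
\sum_{t\in\mathcal{Z}}\int_\T|\mathcal{E}_t|^2\,d\theta\lesssim M^{-2-2\eps}+M^{-5/2}.
\end{equation}
To see this, note that Lemma \ref{lem:window} and \eqref{eq:normf} give
\begin{equation}\label{eq:coef}
\rho^{-4}\sum_{t\in\mathcal{Z}}\sum_\mu\ \sup_{[t-1,t+1]}
\big(|\widetilde F_\mu|+\rho^{-1}|\widetilde F_\mu'|\big)^2\lesssim M^{-2},
\end{equation}
which accounts for the first term. The remainder in Schl\"afli's formula
contributes $O(M^{-2}\sum_\mu\|G_\mu\|_{L^1}^2)=O(M^{-7/2})$ for each of the
$O(M)$ values of $t$. The added orders contribute $O(M^{-k})$ for all $k$.

Let $\tau\in[M,2M]$, and let $y$ stay away from $\pi\Z$. Then $\Gamma$ has two
terms, one with $k$ even and one with $k$ odd. In the variable $\phi=y-u+k\pi$
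their phases are $s(M\sin\phi\pm\tau\sin(y-\phi))$, respectively. By integration
by parts,
\begin{equation}\label{eq:nonstat}
\text{the term with sign $\pm$ is $O(M^{-2})$ if }|M\mp\tau\cos y|\gtrsim M .
\end{equation}
For $y\in[\pi/6,\pi/5]$ we can choose $t=t(y)\in\mathcal{Z}$, measurably, so
that $\tau=\rho t$ satisfies
\[
\operatorname{dist}(\tau\sin y,M^{1/2}\Z)\le\eta,\qquad|M-\tau\cos y|\le3M^{1/2}.
\]
The term with the minus sign is then negligible. On the support of $G$ the other
phase is
\[
s\tau\sin y\cos\phi+s(M-\tau\cos y)\sin\phi\in2\pi\Z+O(\eta),
\]
with an absolute constant. For small $\eta$ it follows that
$|\Gamma(\tau,y)|\gtrsim|E|M^{-1/2}\simeq M^{-1}$.

For each $y$, the cosine in \eqref{eq:far} has modulus at least $1/2$ on a fixed
proportion of $I_0$. By \eqref{eq:err} and Chebyshev's inequality,
$\B^\delta f\gtrsim\lambda^{1/2-\delta}\rho^2M^{-1}$ on a set of measure
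$\gtrsim1$. Comparing with \eqref{eq:normf}, we obtain
\[
\lambda^{(2\nu+2)\sigma-1/2-\delta}\,M^{1/2-(2\nu+2)\sigma+\sigma/2-\alpha}\lesssim1 .
\]
Letting $M\to\infty$ and then $\eps\to0$ gives the first condition in
\eqref{eq:nec}.

\smallskip
\textbf{The second condition.} For large $\lambda$ and $|\phi|\le\pi$, let
\[
F(s,\phi)=\mathbf{1}_{[1/2,\,1/2+\eta/\lambda]}(s)\,\xi(\lambda^{1/2}\phi/\eta)\,
e^{i\lambda\phi}.
\]
We delete the components of $f$ with $m\le0$, whose sum is $O(\lambda^{-k})$ for
all $k$. Then $\|f\|_{X^{p,\alpha}}\lesssim\lambda^{\alpha-1/4-1/p}$.

Take $s=1/2$ in the definition of $D$. Fix a small open set of points
$(r,\theta)$ on which $T_0/8<D(\theta)<T_0/4$ and $D'(\theta)\simeq1$. At such a
point put $R=\lambda/D'(\theta)$, and choose $j$ with
$\chi_j(RD(\theta))\ge1/2$. Then $2^j\simeq\lambda$ and \eqref{eq:conv} applies.
By \eqref{eq:dec} the integrand has two terms, with phases
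$\lambda\phi\pm RD(\theta-\phi)$. With the minus sign the derivative is
$\simeq\lambda$, and the term is negligible. With the plus sign the phase varies
by $O(\eta)$ on the support, and the amplitude of the kernel is nearly constant,
of size $\simeq\lambda^{1/2}$. So $|\m_j(A/R)F|\gtrsim\lambda^{-1}$, and Lemma
\ref{lem:sub} gives $\B^\delta f\gtrsim\lambda^{-1-\delta}$ on the open set.
Hence $\delta+\alpha\ge1/p-3/4=\sigma-1/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
For $n=2$ this is Theorem \ref{th:main} with $\nu=\alpha=0$. Let $n\ge3$. An
axially symmetric function has the form
$f^\sharp=\sum_{m\ge0}f_m(r)Z_m(\theta)$, where $\theta\in(0,\pi)$ is the polar
angle and the $Z_m$ are the normalized zonal harmonics. Its mixed norm is a
constant multiple of $\|f\|_{X^{p,0}}$, with $f=\sum_{m\ge0}f_me^{im\theta}$. The
correspondence $f\mapsto f^\sharp$ commutes with spectral multipliers. Darboux's
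formula \cite[Theorem 8.21.8]{Sz} states that, locally uniformly in $(0,\pi)$,
\begin{equation}\label{eq:darboux}
Z_m(\theta)=c_n(\sin\theta)^{-\nu}\cos\big((m+\nu)\theta-\pi\nu/2\big)
+O\big((1+m)^{-1}\big).
\end{equation}
So the maximal function of $f^\sharp$ is locally bounded by a multiple of
\[
\B^\delta f(r,\theta)+\B^\delta f(r,-\theta)
+\sum_{m\ge0}(1+m)^{-1}\B^\delta(f_me^{im\theta}).
\]

Let $\delta>1/(4n-2)$ and $p=p_0(\delta)$. By Theorem \ref{th:max}, $\B^\delta$
maps $X^{p,0}$ boundedly into $L^{3/4}(I_0\times\T)$. Put
$x_m=\|f_me^{im\theta}\|_{X^{p,0}}$. The inequalities of H\"older and Minkowski
give
\[
\sum_m\Big(\frac{x_m}{1+m}\Big)^{3/4}\lesssim\Big(\sum_mx_m^2\Big)^{3/8}
\le\|f\|_{X^{p,0}}^{3/4}.
\]
The maximal operator on the ball is thus bounded into $L^{3/4}$ on compact sets
that avoid the axis and the boundary. Convergence for $p\ge p_0(\delta)$ follows
as in Section \ref{sec:main}, and the necessity is again that of \cite{CR}.

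Let $\delta<1/(4n-2)$. Take $f^\sharp$ with $f$ the first example above,
$\theta=y+3\pi/4$ and $t=t(y)$. By \eqref{eq:darboux}, the multiplier $g_t$
applied to $f^\sharp$ is a combination of \eqref{eq:far} at $\theta$ and at
$-\theta$, with coefficients of modulus $\simeq1$, plus a remainder. The main
term at $-\theta$ is negligible by \eqref{eq:nonstat}, because
$\tau|\cos(y+3\pi/2)|=\tau\sin y\le4M/5$. By the Cauchy-Schwarz inequality and
\eqref{eq:coef}, the remainder is $O(\lambda^{1/2}\rho^2M^{-3/2})$. The lower
bound is therefore unchanged. Lemma \ref{lem:sub} holds on the ball with the
same proof, so the first condition in \eqref{eq:nec}, with $\alpha=0$, is still
necessary. It fails for $p$ slightly larger than $p_0(\delta)$.
\end{proof}

\section{Proof of Lemma \ref{lem:bessel}}\label{sec:tech}

Let $h_0=\min\{1,L^{-2/3}\}$. Take a smooth partition of unity in the variable
$y=x/\mu-1$ with the following pieces:
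\begin{itemize}
\item one on $|y|\le2h_0$, to which we assign $h=h_0$;
\item pieces on $y\simeq h$ and on $-y\simeq h$, for dyadic $h$ between $h_0$
and $1$;
\item one on $y\ge1$, to which we assign $h=1$.
\end{itemize}
There are $O(\log(2+L))$ pieces. We use two standard bounds. They follow from
the uniform Airy expansions for complex argument \cite[Ch.~11, \S10]{Ol}, and
from Hankel's expansion when $\mu$ is bounded. For a small $c>0$ and complex $u$
with $|u-x|\le chx$, we have
\[
|u^{1/2}H^{(1)}_\mu(u)e^{-i\varphi(\mu,u)}|\lesssim h^{-1/4}
\]
when $x$ lies in a piece contained in $y>0$, and
\[
|u^{1/2}J_\mu(u)|\lesssim h^{-1/4}e^{-cLh^{3/2}}
\]
when $x\gtrsim L$ lies in any other piece. By Cauchy's estimates, the $k$-th
derivatives at $x$ obey the same bounds multiplied by $(hx)^{-k}$.

On pieces of the first kind, write $J_\mu=\operatorname{Re}H_\mu^{(1)}$ and take
$\kappa=1$. On the others take $\kappa=1+Ch$, with $C$ so large that
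$\kappa x/\mu-1\simeq h$, and multiply and divide by
$e^{i\varphi(\mu,\kappa x)}$. The $k$-th derivative of this exponential is
$O((1+Lh^{3/2})^k(hx)^{-k})$, and the factor $e^{-cLh^{3/2}}$ absorbs the loss.
\qed

\begin{thebibliography}{99}

\bibitem{BC} P. Balodis and A. C\'ordoba, The convergence of multidimensional
Fourier-Bessel series, \emph{J. Anal. Math.} \textbf{77} (1999), 269--286.

\bibitem{Ca} L. Carleson, Some analytic problems related to statistical
mechanics, in \emph{Euclidean Harmonic Analysis}, Lecture Notes in Math. 779,
Springer, 1980, 5--45.

\bibitem{CR} \'O. Ciaurri and L. Roncal, The Bochner-Riesz means for
Fourier-Bessel expansions: norm inequalities for the maximal operator and almost
everywhere convergence, \emph{J. Approx. Theory} \textbf{167} (2013), 121--146;
arXiv:1207.5749.

\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, A note on the almost everywhere
behavior of solutions to the Schr\"odinger equation, in \emph{Harmonic
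Analysis}, Lecture Notes in Math. 908, Springer, 1982, 205--209.

\bibitem{GW} F. Guo and X. Wang, A sharp $L^{4/3}$ estimate for the maximal
Bochner-Riesz operator in the plane, arXiv:2612.40130.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, On Falconer's distance
set problem in the plane, \emph{Invent. Math.} \textbf{219} (2020), 779--830.

\bibitem{KT} N. H. Katz and T. Tao, Some connections between Falconer's distance
set conjecture and sets of Furstenburg type, \emph{New York J. Math.}
\textbf{7} (2001), 149--187.

\bibitem{LW} X. Li and S. Wu, On almost everywhere convergence of planar
Bochner-Riesz means, arXiv:2407.20887.

\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic
Press, 1974.

\bibitem{RRT} J. L. Rubio de Francia, F. J. Ruiz and J. L. Torrea,
Calder\'on-Zygmund theory for operator-valued kernels, \emph{Adv. Math.}
\textbf{62} (1986), 7--48.

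\bibitem{St} K. Stempak, On convergence and divergence of Fourier-Bessel series,
\emph{Electron. Trans. Numer. Anal.} \textbf{14} (2002), 223--235.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc., 1975.

\bibitem{Ta1} T. Tao, The weak-type endpoint Bochner-Riesz conjecture and related
topics, \emph{Indiana Univ. Math. J.} \textbf{47} (1998), 1097--1124.

\bibitem{Ta2} T. Tao, On the maximal Bochner-Riesz conjecture in the plane for
$p<2$, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 1947--1959.

\bibitem{TVV} T. Tao, A. Vargas and L. Vega, A bilinear approach to the
restriction and Kakeya conjectures, \emph{J. Amer. Math. Soc.} \textbf{11}
(1998), 967--1000.

\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
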